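\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\newpar}{\par\medskip\noindent\refstepcounter{para}\textbf{\thepara.}\ }
\newenvironment{Theorem}{{\sc Theorem.}}{\par\smallskip}
\newenvironment{Proposition}{{\sc Proposition.}}{\par\smallskip}
\newenvironment{Lemma}{{\sc Lemma.}}{\par\smallskip}
\newenvironment{Corollary}{{\sc Corollary.}}{\par\smallskip}
\newenvironment{Definition}{{\sc Definition.}}{\par}
\newenvironment{Proof}{\noindent{\sc Proof:}}{\hfill$\square$\par}

\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\cst}{\mathrm{C}^*}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bbB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
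\newcommand{\HBN}{HB$_{\N}$}
\newcommand{\bSigma}{\boldsymbol\Sigma}
\newcommand{\bPi}{\boldsymbol\Pi}
\DeclareMathOperator{\Bil}{Bil}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[Nonseparable \cstar-algebras without Choice]{Nuclearity, amenability, and nonseparable \cstar-algebras without Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZF that a \cstar-algebra, separable or not, is nuclear if and only if it has a bounded approximate diagonal, and that it has the completely positive approximation property if and only if it is nuclear and representable on a Hilbert space. This answers a question of Blackadar and Farah. Each of the remaining implications in the theorems of Choi--Effros, Kirchberg, Connes and Haagerup relating these properties to amenability is equivalent to the Hahn--Banach Theorem. For separable algebras, Haagerup's theorem is equivalent to the existence of a finitely additive probability measure on $\N$ that vanishes on points. The proofs use a transfer principle that turns ZFC theorems about separable \cstar-algebras into ZF theorems about arbitrary ones. We also give limiting examples: consistently with ZF+DC, $\prod_nM_n$ is amenable and the CAR algebra is not.
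\end{abstract}

\maketitle

Blackadar and Farah \cite{BF} developed the basic theory of separable \cstar-algebras in ZF. They left open whether nuclearity is equivalent in ZF to the completely positive approximation property (CPAP), and so had to treat two versions of the UCT problem separately \cite[\S 6.2]{BF}. We answer this question, and we do so for all \cstar-algebras.

The table gives the exact strength of each implication between nuclearity and three of its standard characterizations. The entry ZF means that the implication is provable in ZF. Any other entry is a principle to which the implication is \emph{equivalent} over ZF. Here HB is the Hahn--Banach Theorem, and \HBN{} says that $\N$ carries a finitely additive probability measure vanishing on points. The last two rows concern unital algebras.

\begin{center}\smallskip
\begin{tabular}{lcc}
 & separable & arbitrary\\ \hline
nuclear $\Leftrightarrow$ bounded approximate diagonal & ZF & ZF\\
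CPAP $\Rightarrow$ nuclear & ZF & ZF\\
nuclear $\Rightarrow$ CPAP & ZF & HB\\
amenable $\Rightarrow$ nuclear & ZF & HB\\
nuclear $\Rightarrow$ amenable & \HBN & HB
\end{tabular}\smallskip
\end{center}

\noindent These are Theorems \ref{T.nuclear}, \ref{T.CPAP}, \ref{T.HB} and \ref{T.separable}. Two general principles lie behind them. A ZFC theorem about separable algebras whose hypothesis and conclusion are approximation properties is a ZF theorem about all algebras (Theorem~\ref{T.transfer}). If instead the conclusion asserts the existence of a state subject to linear constraints, then HB suffices, and under a mild condition it is necessary (Theorem~\ref{T.states}). Nuclearity is defined by quantifying over all \cstar-algebras, and the main step is to show in ZF that it is nevertheless an approximation property. One cannot pass to separable subalgebras, because the L\"owenheim--Skolem argument needs Choice \cite[\S 6.3]{BF}.

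Making a structure countable by forcing is a classical device in infinitary logic (see \cite{Ba}), and Theorem~\ref{T.transfer} is a metric form of the L\'evy--Shoenfield absoluteness argument. We claim no novelty for that idea. Forming a normed algebra out of names comes from Boolean-valued analysis \cite{Tu}. In ZFC, nuclearity was described by infinitary formulas in \cite{F+}. Two recent papers treat related questions: \cite{EGMM} studies the computable content of nuclearity, and \cite{Ka} the descent of standard structures such as $\cB(H)$ between models of ZF. We use the deep ZFC theorems as black boxes and obtain no new proofs of them.

\tableofcontents

\section{Prerequisites}

\newpar We work in ZF unless ZFC is mentioned. As in \cite{BF,BFK}, \emph{complete} means $\sigma$-complete: a decreasing sequence of nonempty closed sets with diameters tending to $0$ has a common point. Every metric space has a completion in this sense, and uniformly continuous maps into complete spaces extend to it. Hence the Hausdorff completion of a *-algebra in a \cstar-seminorm is a \cstar-algebra. Unital algebras are nonzero.

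\newpar\label{P.BF} We use the following ZF results from \cite{BF}.
\begin{enumerate}
\item Functional calculus and the order have their usual properties.
\item The Hahn--Banach extension and separation theorems hold for separable normed spaces.
\item A \cstar-algebra is \emph{representable} (isomorphic to a \cstar-algebra of Hilbert space operators) if and only if its states determine its norm. Separable algebras are representable.
\item $\bSigma^1_1$ statements are absolute for transitive models of ZF, and $\bSigma^1_2$ statements are absolute for those containing all countable ordinals.
\end{enumerate}
The \emph{code} of a finite tuple $\bar a$ is the function $p\mapsto\|p(\bar a)\|$ on *-polynomials over $\Q[i]$. It is a real, and it determines the separable algebra $\cst(\bar a)$. By (4), elementary facts about finitely generated algebras hold in ZF. We need two of them. A contractive completely positive (c.c.p.) map $\cst(\bar a)\to M_n$ extends to a unital one on the unitization. The completely positive maps $\psi\colon M_n\to A$ are those of the form $\psi(e_{rs})=\sum_{l\le n} b_{lr}^*b_{ls}$, and $\|\psi\|=\|\psi(1)\|$.

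\newpar\begin{Definition} Let $A$ be a \cstar-algebra. Below, $F\subseteq A$ is finite and $\eps>0$.
\begin{enumerate}
\item $A$ is \emph{nuclear} if $A\odot D$ has a unique \cstar-norm for every \cstar-algebra $D$.
\item $A$ has \emph{CPAP} if for all $F,\eps$ there are $n$ and c.c.p.\ maps $\varphi\colon A\to M_n$ and $\psi\colon M_n\to A$ with $\|\psi\varphi(a)-a\|<\eps$ for $a\in F$. It has \emph{local CPAP} if this holds with $\varphi$ defined only on $\cst(F)$.
\item $A$ has a \emph{bounded approximate diagonal} if there is $C$ such that for all $F,\eps$ some $d\in A\odot A$ satisfies
\[
\|d\|_\wedge<C,\qquad\|ad-da\|_\wedge<\eps,\qquad\|a\,m(d)-a\|<\eps\qquad(a\in F).
\]
Here $\|\cdot\|_\wedge$ is the projective norm and $m$ is multiplication.
\item A unital $A$ is \emph{amenable} if every bounded derivation into the dual of a unital Banach $A$-bimodule is inner.
\end{enumerate}
\end{Definition}

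\newpar\label{P.ZFC} In ZFC, nuclearity is equivalent to CPAP \cite{CE,Ki} and to amenability \cite{Co,H1}, and amenability is equivalent to the existence of a bounded approximate diagonal \cite{Jo}. Also in ZFC, the spatial norm $\|\cdot\|_{\min}$ is the least \cstar-norm on $A\odot D$ \cite{Tk}.

\newpar\label{P.Lux} A \emph{measure} on a Boolean algebra $\bbB$ (always with $0\ne1$) is a finitely additive probability measure. Luxemburg \cite{Lu} proved that HB is equivalent to the assertion that every Boolean algebra has a measure. If $\mu\colon\bbB\to\C$ is additive, bounded and nonzero, then its normalized total variation is a measure. This measure is invariant under every automorphism that preserves $\mu$, and it vanishes on every ideal on which $\mu$ vanishes.

For a unital \cstar-algebra $P$, let $C(\bbB,P)$ be the completion, in the maximum norm, of the algebra of sums $\sum_l 1_{b_l}y_l$, where $(b_l)$ is a finite partition of unity in $\bbB$ and $y_l\in P$. Write $C(\bbB)=C(\bbB,\C)$. If $\omega$ is a nonzero bounded functional on $C(\bbB,P)$, then $b\mapsto\omega(1_by)$ is nonzero for some $y$. Therefore
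\begin{equation}\label{eq.nodual}
\text{if $\bbB$ has no measure, then }C(\bbB,P)^*=0.
\end{equation}

\section{Absoluteness}

\subsection*{Local properties}

\newpar A \emph{structure} $\cA$ consists of finitely many \cstar-algebras and a sequence of functions $R_k$. Each $R_k$ maps a finite product of these algebras into $\C$ and is uniformly continuous on bounded sets. The norms are among the $R_k$. For an algebra specified to be unital, polynomials may have constant terms.

An \emph{atomic formula} says that some $R_k$, evaluated at *-polynomials over $\Q[i]$ in the variables, lies in a given rational open disk. \emph{Local formulas} are built from these by finite conjunctions, countable disjunctions, $\exists$ and $\neg$, and have finitely many free variables. Formally they are labelled well-founded trees on $\N$, and hence reals.

The first three operations have their usual meaning, while $\neg\theta$ defines the \emph{interior} of the complement of the set defined by $\theta$. Thus every local formula defines an open set. On sentences $\neg$ is ordinary negation, so local sentences are closed under implications and countable conjunctions. The sentence $\neg\exists\bar x\neg\theta$ says that $\theta$ defines a dense set.

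\newpar\label{L.dense}\begin{Lemma} Let $\cA_0$ consist of dense $\Q[i]$-*-subalgebras of the algebras of $\cA$. A tuple from $\cA_0$ satisfies a local formula in $\cA_0$ if and only if it satisfies it in $\cA$.\end{Lemma}

\begin{Proof} Use induction on the formula. Since $\theta$ defines an open set, a witness for $\exists y\,\theta$ can be moved into $\cA_0$. For the same reason, an open ball meets the set defined by $\theta$ if and only if it meets it in $\cA_0$, which handles $\neg\theta$. The other cases are trivial.\end{Proof}

\newpar\label{P.examples} Here are the examples we need.

(a) If $\varphi$ is a formula of continuous first-order logic, then $\varphi<r$ and $\varphi>r$ are local. In the induction, $\inf_{\|y\|\le1}\varphi<r$ is $\exists y(\|y\|<1\wedge\varphi<r)$, and $\inf_{\|y\|\le1}\varphi>r$ is the disjunction of $\neg\exists y(\|y\|<1\wedge\varphi<s)$ over rational $s>r$. So a property given by a sequence of first-order axioms is local.

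(b) Stable finiteness of a unital algebra is local. Write $|v|=\sum_{r,s}\|v_{rs}\|$ for $v\in M_n(A)$. Stable finiteness fails exactly when there are $n$ and $u,v\in M_n(A)$ with $|v^*v-1|<1/4$, $|v^*u|<1/4$ and $\|u_{rs}\|>1$ for some $r,s$.

(c) Having a bounded approximate diagonal is local. Since $\|d\|_\wedge<C$, it suffices to test a dense set of tuples $F$. It remains to express the inequality $\|\sum_{i\le k}v_i\otimes v_{k+i}\|_\wedge<r$. It holds if and only if the list extends to $v_1,\dots,v_n$ in such a way that, for some vectors $\alpha_l,\beta_l\in\Q[i]^n$,
\[
\textstyle\sum_l\alpha_l\otimes\beta_l=\sum_{i\le k}e_i\otimes e_{k+i},\qquad\sum_l\|T\alpha_l\|\,\|T\beta_l\|<r,
\]
where $Te_i=v_i$. To see necessity, append to the list the vectors in a decomposition of cost $<r$. Because $\ker(T\otimes T)=\ker T\otimes\C^n+\C^n\otimes\ker T$, this gives complex $\alpha_l,\beta_l$ as required. Approximate them by rational vectors, and expand the small error in the basis $e_i\otimes e_j$.

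\subsection*{Shadows and provability}

\newpar\begin{Definition} A \emph{shadow} of $\cA$ consists of the following objects in a forcing extension of the universe $V$:
\begin{enumerate}
\item a model $N=L[c]$, for some real $c$, that contains all reals of $V$;
\item a separable structure $\cB$ of $N$;
\item a map $j\colon\cA\to\cB$ that preserves the $\Q[i]$-*-algebra operations and the $R_k$, and whose range is dense and belongs to $N$.
\end{enumerate}
\end{Definition}

\smallskip The point is that $N$ satisfies ZFC. By continuity, $j$ is linear over the complex numbers of $V$. The forcing theorem requires no Choice, so a statement about $V$ that is verified in a forcing extension is true.

\newpar\label{L.shadow}\begin{Lemma} Every structure $\cA$ has a shadow. For every shadow the following hold.
\begin{enumerate}
\item A tuple $\bar a$ satisfies a local formula in $\cA$ if and only if $j\bar a$ satisfies it in $\cB$.
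\item A $\bSigma^1_1$ statement about the codes of finitely many tuples holds in $V$ if and only if it holds in $N$ for the codes of their images.
\end{enumerate}\end{Lemma}

\begin{Proof} Add $\C$ to the algebras of $\cA$, with the identity function among the $R_k$. Force with finite sequences from the product of the algebras. The generic object enumerates each of them. Let the real $c$ record, in terms of indices, the algebraic operations and the values of the $R_k$. Then $L[c]$ contains all reals of $V$ and a copy of $\cA$. Let $\cB$ be the completion of this copy in $L[c]$.

The recursion that defines satisfaction refers only to the elements of a structure and to rational radii. So it gives the same result for $\cA$ in $V$ as for $j[\cA]$ in $N$, and (1) follows from Lemma~\ref{L.dense}. For (2), the tuples $\bar a$ and $j\bar a$ have the same code, and by \ref{P.BF}(4) both $V$ and $N$ agree with the extension about the statement.\end{Proof}

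\newpar\label{T.transfer}\begin{Theorem} If some structure satisfies a local sentence $\sigma$, then so does a separable structure with a code in $L[\sigma]$. Consequently, if $\sigma$ is recursive and ZFC proves that every separable structure satisfies $\sigma$, then ZF proves that every structure satisfies $\sigma$.\end{Theorem}

\begin{Proof} By Lemma~\ref{L.dense}, a separable model of $\sigma$ is given by a real that codes a countable dense substructure together with the truth values of all subformulas at all of its tuples. The requirements on this real are arithmetical in $\sigma$, so its existence is a $\bSigma^1_1$ statement. A shadow witnesses this statement in a forcing extension. It therefore holds in $V$ and in $L[\sigma]$. For the second assertion, apply the first to $\neg\sigma$ and use that $L$ satisfies ZFC.\end{Proof}

\section{Tensor products and nuclearity}

\newpar Since $A$ and $D$ may have no states, even the existence of a \cstar-norm on $A\odot D$ needs proof. We first record an estimate. If $x_1,\dots,x_n\in A$ are linearly independent, there is $\kappa>0$ with $\|\sum\lambda_lx_l\|\ge\kappa\max|\lambda_l|$ for all scalars $\lambda_l$. The same inequality holds for the $jx_l$ in a shadow. Applying slice maps in $N$, we get
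\begin{equation}\label{eq.lower}
\textstyle\|\sum_l jx_l\otimes y_l\|_{\min}\ge\kappa\max_l\|y_l\|
\end{equation}
for all elements $y_l$ of any \cstar-algebra of $N$.

\newpar\label{P.min}\begin{Proposition} For all \cstar-algebras $A$ and $D$ there is a least \cstar-norm $\|\cdot\|_{\min}$ on $A\odot D$. It agrees with the spatial norm computed in any shadow of $(A,D)$. Moreover, every \cstar-norm $\gamma$ on $A\odot D$ extends to a \cstar-norm in a suitable shadow.\end{Proposition}

\begin{Proof} Let $z=\sum a_i\otimes d_i$. Consider the rational $r\geq0$ such that
\[
(\varphi\otimes\psi)(w^*z^*zw)>r^2(\varphi\otimes\psi)(w^*w)
\]
for some states $\varphi,\psi$ of the unitizations of $\cst(\bar a)$ and $\cst(\bar d)$, and some finite sum $w$ of tensors of rational *-polynomials. This condition on $r$ is $\bSigma^1_1$ in the codes of $\bar a$ and $\bar d$. By Lemma~\ref{L.shadow}, the supremum of these $r$ equals the spatial norm of $\sum ja_i\otimes jd_i$ in every shadow. Hence it depends only on $z$ and is a \cstar-seminorm. By \eqref{eq.lower} it is a norm.

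Now let $\gamma$ be any \cstar-norm. We check that $\gamma(a\otimes d)=\|a\|\|d\|$. By the \cstar-identity we may assume that $a$ and $d$ are positive of norm one. Tensors of positive elements are positive in the $\gamma$-completion. For $t=a\otimes d$ we have
\[
t-t^2=(a-a^2)\otimes d+a^2\otimes(d-d^2)\ge0,
\]
so $\gamma(t)\le1$. For $0<r<1$, the element $x=(a-r)_+\otimes(d-r)_+$ is nonzero and $xtx\ge r^2x^2$. So $\gamma(t)\ge r^2$, and therefore $\gamma(t)=1$.

It follows that the functions $\gamma(\sum_{i\le k}a_i\otimes d_i)$ are uniformly continuous on bounded sets. Add them to $(A,D)$ and take a shadow, with algebras $B$ and $B'$. In $N$ they extend to a \cstar-seminorm $\gamma$ on $B\odot B'$ with $\gamma(b\otimes b')=\|b\|\|b'\|$.

Work in $N$. Let $\varphi$ and $\psi$ be pure states of $B$ and $B'$, and let $z\in B\odot B'$. By excision \cite{AAP}, there are positive $e$ and $f$ of norm one for which $(e\otimes f)z(e\otimes f)$ is as close as we like in $\gamma$ to $(\varphi\otimes\psi)(z)\,e^2\otimes f^2$. Hence $|(\varphi\otimes\psi)(z)|\le\gamma(z)$. Products of pure states separate the points of $B\odot B'$, so $\gamma$ is a norm. By Takesaki's theorem it dominates the spatial norm.\end{Proof}

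\newpar\label{T.nuclear}\begin{Theorem} The following are equivalent for every \cstar-algebra $A$.
\begin{enumerate}
\item $A$ is nuclear.
\item $A\odot D$ has a unique \cstar-norm for every finitely generated $D$.
\item $A$ has local CPAP.
\item $A$ has a bounded approximate diagonal.
\item Some (equivalently, every) shadow $B$ of $A$ is nuclear in its model $N$.
\end{enumerate}
In particular, nuclearity is a local property.\end{Theorem}

\begin{Proof} Fix a shadow $B$. By \ref{P.examples}(c), Lemma~\ref{L.shadow} and \ref{P.ZFC}, $B$ is nuclear in $N$ if and only if (4) holds. This also shows that ``some'' and ``every'' agree in (5).

(3)$\Leftrightarrow$(5). Given $\bar a$ in $A$ and a rational $\eps>0$, consider the following assertion. There are $n$, elements $b_{lr}$, and a c.c.p.\ map $\varphi\colon\cst(\bar a)\to M_n$ such that
\[
\textstyle\|\sum_{l,r}b_{lr}^*b_{lr}\|<1,\qquad\|\sum_{l,r,s}\varphi(a_i)_{rs}\,b_{lr}^*b_{ls}-a_i\|<\eps\quad\text{for all }i.
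\]
Local CPAP says that this always holds. The condition is open in $\bar b$, so in $B$ we may take $\bar b$ from $j[A]$. For fixed $\bar b$, the existence of $\varphi$ is $\bSigma^1_1$ in the code of $(\bar a,\bar b)$. So the assertion holds for $\bar a$ in $V$ if and only if it holds for $j\bar a$ in $N$. In $N$, Arveson's theorem extends $\varphi$ to $B$, and CPAP can be tested on a dense set. Thus (3) holds if and only if $B$ has CPAP in $N$, that is, if and only if $B$ is nuclear there.

(5)$\Rightarrow$(1). Let $\gamma$ be a \cstar-norm on $A\odot D$. Extend it to a shadow as in Proposition~\ref{P.min}. There it is the spatial norm, so $\gamma=\|\cdot\|_{\min}$.

(1)$\Rightarrow$(2) is trivial.

(2)$\Rightarrow$(5). Suppose that (5) fails. Then the forcing of Lemma~\ref{L.shadow} forces that $N$ contains a \cstar-algebra $D$, contractions $d_1,\dots,d_k\in D$, and \cstar-norms $\gamma_0,\gamma_1$ on $B\odot D$ such that
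\[
\textstyle\gamma_0(\sum_i ja_i\otimes d_i)<r<s<\gamma_1(\sum_i ja_i\otimes d_i)
\]
for some $a_i\in A$ and rational $r,s$. Fix a condition $p$, values of $k,\bar a,r,s$, and names for the other objects, such that $p$ forces this. Only finitely many choices are involved. We use these names to build a test algebra in $V$.

If $p$ forces that $t$ is a nonnegative real bounded by a fixed integer, put
\[
[t]=\inf\{q\in\Q: p\Vdash t\le q\}.
\]
Then $p\Vdash t\le[t]$. The operation $[\,\cdot\,]$ is monotone, positively homogeneous, subadditive and submultiplicative, and $[t^2]=[t]^2$.

Let $\mathcal F$ be the free nonunital complex *-algebra of $V$ on $y_1,\dots,y_k$. The formula $\|f\|=[\,\|f(\bar d)\|\,]$ defines a \cstar-seminorm on $\mathcal F$. Its Hausdorff completion $D_0$ is finitely generated. For $\nu=0,1$, the formula
\[
\textstyle\beta_\nu(\sum_lx_l\otimes f_l)=\bigl[\gamma_\nu(\sum_l jx_l\otimes f_l(\bar d))\bigr]
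\]
defines a \cstar-seminorm on $A\odot\mathcal F$. When the $x_l$ are linearly independent, \eqref{eq.lower} gives
\[
\textstyle\kappa\max_l\|f_l\|\le\beta_\nu(\sum_lx_l\otimes f_l)\le\sum_l\|x_l\|\|f_l\|,
\]
where $\kappa>0$ depends only on the $x_l$. By the upper bound, $\beta_\nu$ induces a \cstar-seminorm on $A\odot D_0$. The lower bound persists by continuity, so it is a norm. Finally, $z=\sum a_i\otimes y_i$ satisfies $\beta_0(z)\le r<s\le\beta_1(z)$. So (2) fails.\end{Proof}

\newpar\label{T.CPAP}\begin{Theorem} A \cstar-algebra has CPAP if and only if it is nuclear and representable. In particular, nuclearity and CPAP are equivalent for separable \cstar-algebras.\end{Theorem}

\begin{Proof} Suppose $A$ has CPAP. It is nuclear by Theorem~\ref{T.nuclear}. For $x\in A$ and $\eps>0$ there is a c.c.p.\ map $\varphi\colon A\to M_n$ with $\|\varphi(x^*x)\|>\|x\|^2-\eps$. Composing with vector states shows that states determine the norm, so $A$ is representable.

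Conversely, let $A\subseteq\cB(H)$ be nuclear. Adding a zero summand, we may assume $1_H\notin A$. Let $a_1,\dots,a_k\in A$ be self-adjoint and let $\varphi\colon\cst(\bar a)\to M_n$ be c.c.p. By Theorem~\ref{T.nuclear}, it suffices to approximate $\varphi$ on $\bar a$ by c.c.p.\ maps defined on $A$.

Put $a_0=1_H$ and extend $\varphi$ unitally. Let $W$ be the convex cone generated by the tuples $(v^*a_iv)_{i=0}^k$, for linear maps $v\colon\C^n\to H$. We claim that $(\varphi(a_i))_{i=0}^k\in\overline W$. Otherwise, finite-dimensional separation gives self-adjoint matrices $c_i$ with
\[
\textstyle\sum_i\tr(c_iv^*a_iv)\ge0\ \text{ for all }v,\qquad\sum_i\tr(c_i\varphi(a_i))<0.
\]
The first condition says that $\sum_ic_i^{\,t}\otimes a_i\ge0$ on $\C^n\otimes H$. Hence $\sum_ic_i^{\,t}\otimes\varphi(a_i)\ge0$. Evaluating at the vector $\sum_re_r\otimes e_r$ contradicts the second condition.

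So for each $\delta>0$ some map $x\mapsto\sum_lv_l^*xv_l$ is within $\delta$ of $\varphi$ on $a_0,\dots,a_k$. Dividing it by $1+\delta$ gives a c.c.p.\ map on $A$, as required.\end{Proof}

\section{The Hahn--Banach Theorem}

\subsection*{Existence of states}

\newpar\label{L.fibred} Call a recursive local sentence $\sigma$ about a unital \cstar-algebra \emph{fibred} if ZFC proves two things: $\sigma$ has a separable model, and $\sigma$ passes from a separable $P$ to $C(Y,P)$ for every nonempty zero-dimensional compact metrizable space $Y$. Examples are ``nuclear and stably finite'' and ``not nuclear''.

\smallskip\noindent\begin{Lemma} If $\sigma$ is fibred, then there is $P$ such that $C(\bbB,P)$ satisfies $\sigma$ for every Boolean algebra $\bbB$.\end{Lemma}

\begin{Proof} Let $P$ be the completion of a separable model of $\sigma$ taken from $L$. It satisfies $\sigma$ by Lemma~\ref{L.dense}. Expand $A=C(\bbB,P)$ by the distance functions to $P$ and to $\{1_b:b\in\bbB\}$, and take a shadow $B$. The images of these two sets belong to $N$. The closure $P'$ of $j[P]$ is a shadow of $P$, so it satisfies $\sigma$. Let $Y$ be the Stone space, computed in $N$, of the countable Boolean algebra $\{j1_b\}$. Then $B\cong C(Y,P')$, because both algebras are completions of the same normed algebra of simple functions. So $B$ satisfies $\sigma$, and hence so does $A$.\end{Proof}

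\newpar A \emph{linear system} $\Lambda$ is a recursive sequence of triples $(\theta_k,p_k,r_k)$, each consisting of a local formula, a *-polynomial over $\Q[i]$, and a rational number. A state $f$ \emph{solves} $\Lambda$ if $\re f(p_k(\bar a))\le r_k$ whenever $\bar a$ satisfies $\theta_k$. For example, the tracial states are the solutions of $\re f(xy-yx)\le0$.

\newpar\label{T.states}\begin{Theorem} Let $\sigma$ be a recursive local sentence and let $\Lambda$ be a linear system. Let $(*)$ be the statement that every unital \cstar-algebra satisfying $\sigma$ has a state that solves $\Lambda$. If ZFC proves $(*)$ for separable algebras, then ZF+HB proves $(*)$. If in addition $\sigma$ is fibred, then ZF proves that $(*)$ is equivalent to HB.\end{Theorem}

\begin{Proof} Given $A$, let $S$ consist of the pair $(-1,-1)$ and the pairs $(p_k(\bar a),r_k)$ such that $\bar a$ satisfies $\theta_k$. The existence of a solution implies
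\begin{equation}\label{eq.consistent}
\textstyle\|\sum_lt_ly_l\|+\sum_lt_ls_l\ge0\qquad\text{for all }(y_l,s_l)\in S\text{ and }t_l\ge0.
\end{equation}
It suffices to consider rational $t_l$, so \eqref{eq.consistent} is a local sentence. By Theorem~\ref{T.transfer}, ZF proves that it follows from $\sigma$. When it holds, the function
\[
\textstyle q(x)=\inf\{\|x-\sum_lt_ly_l\|+\sum_lt_ls_l:(y_l,s_l)\in S,\ t_l\ge0\}
\]
is finite and sublinear. Also $q(x)\le\|x\|$, and $q(y)\le s$ for $(y,s)\in S$. By HB there is a linear functional $f$ with $\re f\le q$. Then $\|f\|=f(1)=1$, so $f$ is a state, and it solves $\Lambda$.

If $\sigma$ is fibred, then $(*)$ and Lemma~\ref{L.fibred} give a state on $C(\bbB,P)$ for every $\bbB$. So HB holds by \ref{P.Lux}.\end{Proof}

\subsection*{Amenability}

\newpar Let $A$ be unital. The space $\Bil(A)$ of bounded bilinear forms on $A$ is a bimodule under $(a\beta)(x,y)=\beta(x,ya)$ and $(\beta a)(x,y)=\beta(ax,y)$. A \emph{virtual diagonal} is an $M\in\Bil(A)^*$ such that
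\[
M(a\beta)=M(\beta a),\qquad M(\omega\circ m)=\omega(1)
\]
for all $a\in A$, $\beta\in\Bil(A)$ and $\omega\in A^*$. The arguments in the next lemma are Johnson's \cite{Jo}. We include them to show where Choice enters.

\newpar\label{L.virtual}\begin{Lemma} Let $A$ be unital.
\begin{enumerate}
\item $A$ is amenable if and only if it has a virtual diagonal.
\item If HB holds or $A$ is separable, then amenability implies nuclearity.
\item If HB holds, or if $A$ is separable and \HBN{} holds, then nuclearity implies amenability.
\end{enumerate}\end{Lemma}

\begin{Proof} (1) Given $M$ and a derivation $\delta\colon A\to X^*$, let $\beta_x(a,b)=(a\delta(b))(x)$ and $f(x)=M(\beta_x)$. We have $\beta_{xc}=\beta_xc$ and
\[
(c\beta_x)(a,b)=\beta_{cx}(a,b)+(ab\,\delta(c))(x).
\]
Applying $M$ gives $\delta(c)=cf-fc$.

Conversely, let $X$ be the completion of $\Bil(A)/\{\omega\circ m:\omega\in A^*\}$, and let $e\in\Bil(A)^*$ be evaluation at $(1,1)$. Then $a\mapsto ae-ea$ is a derivation into $X^*$. If $f$ implements it, then $e-f$ is a virtual diagonal.

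(2) Let $M$ be a virtual diagonal, let $C=\|M\|$, and fix a finite $F\subseteq A$. Suppose that the convex set
\[
\{((ad-da)_{a\in F},\,m(d)-1):\|d\|_\wedge\le C\}\subseteq(A\odot A)^F\oplus A
\]
has positive distance from $0$. Either hypothesis lets us separate it from a ball around $0$. We obtain $\beta_a\in\Bil(A)$, $\omega\in A^*$ and $\eta>0$ such that
\[
\textstyle\beta=\sum_{a\in F}(\beta_aa-a\beta_a)+\omega\circ m
\]
satisfies $\re\beta(d)\ge\re\omega(1)+\eta$ whenever $\|d\|_\wedge\le C$. Thus $-C\|\beta\|>\re\omega(1)=\re M(\beta)$, which is impossible. So $A$ has a bounded approximate diagonal, and Theorem~\ref{T.nuclear} applies.

(3) By Theorem~\ref{T.nuclear}, the sets of $(F,\eps)$-approximate diagonals generate a proper filter on some ball $I$ of $A\odot A$. Under HB there is a measure $\mu$ on the power set of $I$ that concentrates on this filter. Then $M(\beta)=\int\beta(d)\,d\mu$ is a virtual diagonal. If $A$ is separable, select an approximate diagonal sequence from a countable dense subset of $A\odot A$, and integrate over $\N$ instead.\end{Proof}

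\newpar\label{P.E} A virtual diagonal $M$ and a unital representation $\pi$ on $H$ determine a bounded linear map $E$ on $\cB(H)$ by
\[
\langle E(T)\xi,\eta\rangle=M\bigl((a,b)\mapsto\langle\pi(a)T\pi(b)\xi,\eta\rangle\bigr).
\]
The two identities for $M$ give $E(T)\in\pi(A)'$ and $E(1)=1$. From the formula, $E$ is a $\pi(A)'$-bimodule map.

\newpar\label{T.HB}\begin{Theorem} The following are equivalent in ZF.
\begin{enumerate}
\item The Hahn--Banach Theorem.
\item Every \cstar-algebra is representable.
\item Every nuclear \cstar-algebra has CPAP.
\item Every unital nuclear \cstar-algebra is amenable.
\item Every unital amenable \cstar-algebra is nuclear.
\item Every unital, stably finite, nuclear \cstar-algebra has a tracial state.
\item Having a tracial state is an axiomatizable property of unital \cstar-algebras.
\end{enumerate}\end{Theorem}

\noindent The equivalence of (1) and (2) is a quick consequence of Luxemburg's theorem and is presumably known. It was shown in \cite[\S 6.3]{BF} that ZF+DC does not prove (7).

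\smallskip\begin{Proof} Statement (6) holds in ZFC \cite{BH,H2}, so (1)$\Leftrightarrow$(6) by Theorem~\ref{T.states}.

Assume (1). The proof of the existence of norming states in \cite[\S 2.2]{BF} uses only HB, and it gives (2). Theorem~\ref{T.CPAP} gives (2)$\Rightarrow$(3). Lemma~\ref{L.virtual} gives (4) and (5). By HB, a tracial state exists if and only if $\|1-\sum_{l\le n}[x_l,y_l]\|\ge1$ for all $n,\bar x,\bar y$, which gives (7).

For the converses, suppose that $\bbB$ has no measure. Commutative algebras are nuclear by Theorem~\ref{T.nuclear}(5). By \eqref{eq.nodual}, $C(\bbB)$ has no states. So (2) fails, and by Theorem~\ref{T.CPAP} so does (3).

If (7) held, $C(\bbB)$ would violate one of the axioms. By \ref{P.examples}(a) and Theorem~\ref{T.transfer}, some separable unital commutative algebra would violate the same axiom. But such an algebra has a tracial state.

By Lemma~\ref{L.fibred}, some $A=C(\bbB,P)$ is not nuclear. Since $A^*=0$, the zero functional is a virtual diagonal. So (5) fails.

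Finally, let $G$ be the free abelian group on the set $\bbB$, and suppose that the commutative algebra $\cst_r(G)\subseteq\cB(\ell^2(G))$ is amenable. Take $E$ as in \ref{P.E}. Each translation unitary $u$ lies in both the algebra and its commutant, so $E(uTu^*)=uE(T)u^*=E(T)$. Restrict $T\mapsto\langle E(T)\delta_0,\delta_0\rangle$ to $\ell^\infty(G)$. By \ref{P.Lux}, we obtain a translation-invariant measure $\mu$ on $G$.

For $b\in\bbB$, the set $\{g:g(b)=0\}$ has infinitely many disjoint translates, so it is null. Let $\nu_g$ be the measure on the finite subalgebra generated by the support of $g$ that is uniform on its atoms. Extend $\nu_g$ by zero to a function on $\bbB$. Any finitely many elements of $\bbB$ lie in the support of almost every $g$. Hence $b\mapsto\int\nu_g(b)\,d\mu(g)$ is a measure on $\bbB$, a contradiction. So (4) fails.\end{Proof}

\section{Separable algebras and limiting examples}

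\newpar Amenability of a separable algebra is a statement about its second dual, so Shoenfield's theorem does not apply to it. Its strength can be determined for each algebra individually.

\newpar\label{T.separable}\begin{Theorem} Let $A$ be a separable unital \cstar-algebra.
\begin{enumerate}
\item If every unital representation of $A$ on $\ell^2$ has a nonzero finite-dimensional subrepresentation, then $A$ is amenable.
\item Otherwise, $A$ is amenable if and only if it is nuclear and \HBN{} holds.
\end{enumerate}
In particular, \HBN{} is equivalent to the amenability of $C[0,1]$, to that of the CAR algebra, and to that of all separable unital nuclear \cstar-algebras.\end{Theorem}

\begin{Proof} (2) By Lemma~\ref{L.virtual}, we need only derive \HBN{} from a virtual diagonal $M$ and a unital representation $\pi$ on $\ell^2$ with no nonzero finite-dimensional subrepresentation. Take $E$ as in \ref{P.E}, and let $T=\langle\,\cdot\,,\zeta'\rangle\zeta$ for unit vectors $\zeta,\zeta'$. Then $\langle E(T)e_r,e_s\rangle=M(\beta_{rs})$, where
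\[
\beta_{rs}(a,b)=\langle\pi(a)\zeta,e_s\rangle\langle\pi(b)e_r,\zeta'\rangle.
\]
We have $\sum_{r,s}|\beta_{rs}(a,b)|^2\le\|a\|^2\|b\|^2$. So $\|\sum t_{rs}\beta_{rs}\|\le\|t\|_2$ for every finitely supported matrix $t$, and $E(T)$ is Hilbert--Schmidt.

If $E(T)\neq0$, then $E(T)^*E(T)\in\pi(A)'$ has a finite-dimensional eigenspace, contrary to the choice of $\pi$. Hence $E$ vanishes on finite rank operators, while $E(1)=1$. Restrict $T\mapsto\langle E(T)e_1,e_1\rangle$ to the diagonal operators and apply \ref{P.Lux}.

(1) The hypothesis is $\bPi^1_2$ in a code $c$ for $A$, so it holds in $L[c]$. Work there. Every cyclic representation is a direct sum of finite-dimensional irreducible ones. Thus $A$ is scattered, and so it has only countably many classes of irreducible representations \cite{Je}. It is nuclear, and $A^*$ is a countable $\ell^1$-sum of finite-dimensional spaces.

In particular $A^*$ is separable and has the Schur property. Bounded sequences in $A$ therefore have weakly Cauchy subsequences, and every operator $A\to A^*$ is compact. Such an operator is a limit of finite rank operators, so $\Bil(A)$ is separable. Passing to a subsequence, we find a bounded approximate diagonal sequence $(d_n)$ such that $\beta(d_n)$ converges for every $\beta\in\Bil(A)$.

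The existence of such a sequence is $\bSigma^1_2$ in $c$, so it holds in $V$. There $M(\beta)=\lim\beta(d_n)$ is a virtual diagonal.\end{Proof}

\newpar\label{P.product}\begin{Proposition} The algebra $A=\prod_nM_n$ is not nuclear. If \HBN{} fails, it is amenable.\end{Proposition}

\begin{Proof} Enumerate recursively all pairs of unitary matrices of equal size over $\Q[i]$. Pad them with identity blocks so that the sizes increase strictly, and put $1$ in the unused coordinates. This defines unitaries $u,v\in A$. In ZFC they generate $\cst(F_2)$ \cite{Ch}, which is not exact \cite{Wa} and so lies in no nuclear algebra. The code of $(u,v)$ is defined arithmetically. Hence $ju$ and $jv$ generate $\cst(F_2)$ in a shadow, and $A$ is not nuclear by Theorem~\ref{T.nuclear}.

Let $d_n=\frac1n\sum_{r,s}e_{rs}\otimes e_{sr}\in M_n\odot M_n$. It is the average of $w\otimes w^*$ over the signed permutation matrices $w$, and $ad_n=d_na$ for $a\in A$. If $|\lambda_n|=1$, then $\sum_{n\le k}\lambda_nd_n$ is the average of $(\sum\lambda_nw_n)\otimes(\sum w_n^*)$ over independent choices of the $w_n$. It therefore has projective norm at most one. So $M(\beta)=\sum_n\beta(d_n)$ converges absolutely, $\|M\|\le1$, and $M(a\beta)=M(\beta a)$.

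If \HBN{} fails, then by \ref{P.Lux} every bounded functional on the center $\ell^\infty$ is given by an element of $\ell^1$. Hence $M(\omega\circ m)=\sum_n\omega(1_n)=\omega(1)$, and $M$ is a virtual diagonal.\end{Proof}

\newpar A measure as in \HBN{} yields a set without the Property of Baire (see \cite{Sc}). So \HBN{} fails in Shelah's model of ZF+DC in which every set of reals has this property \cite{Sh}. In that model neither of nuclearity and amenability implies the other, even for algebras acting on $\ell^2$.

\newpar The next example answers the question about extensions raised in \cite[\S 2.1]{BF}.

\smallskip\noindent\begin{Proposition} It is relatively consistent with ZF that some nonseparable \cstar-algebra $A$ has a separable closed ideal with separable quotient.\end{Proposition}

\begin{Proof} Add Cohen reals $x_n\subseteq\N$, and let $C_n$ be the set of finite modifications of $x_n$. Form the symmetric extension for the group that flips finitely many bits, with the filter generated by the pointwise stabilizers of finitely many $x_n$. The sequence $(C_n)$ belongs to this model, but it has no choice function $f$ there. Indeed, take $n$ outside the support of a name for $f$, and a condition forcing $f(n)=x_n\triangle s$ for a finite set $s$. Flipping a bit of $x_n$ not mentioned by this condition gives a contradiction.

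Let $A\subseteq\ell^\infty$ be generated by $c_0$ and the projections $1_x$ for $x\in\bigcup_nC_n$. The rational polynomials in the cosets determined by the $C_n$ are dense in $A/c_0$. Suppose that $(a_k)$ were dense in $A$. For each $n$, take the least $k$ such that $\|a_k-1_x\|<1/2$ for some $x\in C_n$. This $x$ is unique, so we would obtain a choice function.\end{Proof}

\smallskip We have not settled the variant in which the normed algebra $A/J$ is also required to be complete.

\section{Other applications}

\newpar Once nuclearity is known to be local, Theorem~\ref{T.transfer} applies to the structure theory of nuclear algebras. We give two instances. Call a unital $A\ne\C$ \emph{purely infinite and simple} if, whenever $\|a\|>1$ and $\eps>0$, there are contractions $x,y$ with $\|xay-1\|<\eps$. This is a first-order form of the usual definition. Kirchberg's $\cO_\infty$-absorption theorem \cite{KP} now transfers verbatim.

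\newpar\begin{Corollary} Let $A$ be any unital, nuclear, purely infinite and simple \cstar-algebra. For every finite $F\subseteq A$ and $\eps>0$ there are $s_1,s_2\in A$ with $\|s_k^*s_l-\delta_{kl}\|<\eps$ and $\|s_ka-as_k\|<\eps$ for all $a\in F$ and $k,l\le2$.\hfill$\square$\end{Corollary}

\newpar In \cite[\S 6.2]{BF}, both versions of the UCT problem were shown to be absolute for transitive models of ZF that contain all countable ordinals. By Theorem~\ref{T.CPAP}, the two versions coincide. The condition on the ordinals can also be dropped.

\newpar\begin{Corollary} There is a recursive local sentence $\upsilon$ such that ZF proves the following: all separable nuclear \cstar-algebras satisfy the UCT if and only if all unital \cstar-algebras satisfy $\upsilon$. The UCT problem is therefore equivalent to a $\Pi^1_1$ sentence, and it is absolute for all transitive models of ZF.\end{Corollary}

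\begin{Proof} In ZFC, the UCT holds for all separable nuclear algebras if and only if every unital Kirchberg algebra with trivial $K$-theory is isomorphic to $\cO_2$ \cite[\S 8.4]{Ro}. A unital Kirchberg algebra is isomorphic to $\cO_2$ if and only if it has approximately central pairs that approximately satisfy the Cuntz relations \cite{KP}. This is a local condition.

For a purely infinite simple unital algebra, $K_0=0$ means that every nonzero projection is equivalent to $1$, which is first order. The condition $K_1=0$ means that every invertible $x$ satisfies $\|xy_1\cdots y_n-1\|<1$ for some $y_l$ with $\|y_l-1\|<1$, which is local. Let $\upsilon$ be the resulting implication.

The equivalence holds in $L$. Each side has the same truth value in $V$ as in $L$, the first by \cite[\S 6.2]{BF} and the second by Theorem~\ref{T.transfer}. The proof of that theorem shows that the existence of a model of $\neg\upsilon$ is $\Sigma^1_1$. Now apply \ref{P.BF}(4).\end{Proof}

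\smallskip This does not decide the UCT problem. We do not know whether it is equivalent to an arithmetical sentence.

\end{document}
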